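\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\f}{\mathbf f}
\newcommand{\q}{\mathbf q}
\newcommand{\bF}{\mathbf F}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\s}{\sigma}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Well-posedness for stochastic balance laws]
{A short proof of well-posedness for\\ nonlinear stochastic balance laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Stochastic balance law, strong entropy solution, existence, uniqueness,
$BV$ estimate, It\^o product rule, Lax--Friedrichs scheme}
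\subjclass[2020]{Primary: 35R60, 60H15; Secondary: 35L65}

\begin{abstract}
We consider multidimensional scalar balance laws driven by multiplicative
Brownian noise, and give a short proof of the theorem of Chen, Ding, and Karlsen
on the existence, $L^1$--stability, and $BV$ regularity of strong stochastic
entropy solutions. By It\^o's product rule, the entropy inequalities survive when
the Kruzkov constant is replaced by an It\^o process. This leads to one comparison
estimate for a semi-discrete Lax--Friedrichs scheme, from which existence,
uniqueness, and the $BV$ bound all follow. We also show directly that every
stochastic entropy solution is strong. The proof uses no parabolic theory,
compactness argument, Young or kinetic measure, or doubling of the time variable.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper deals with the Cauchy problem for the stochastic balance law
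\begin{equation}\label{eq:law}
 du+\nabla\cdot\f(u)\,dt=\s(u)\,dW(t),\qquad x\in\R^d,\ t>0,
\end{equation}
subject to
\begin{equation}\label{eq:data}
 u(0,x)=u_0(x),\qquad x\in\R^d.
\end{equation}
Here $W$ is a real Brownian motion with respect to a filtration
$\{\F_t\}_{t\ge0}$ on $(\Omega,\F,P)$ that satisfies the usual conditions.

The datum $u_0$ is $\F_0$--measurable, and
\begin{equation}\label{eq:u0}
 E\|u_0\|_{L^p(\R^d)}^p<\infty,\qquad p=1,2,\dots.
\end{equation}
For the flux we require that, for some integer $r\ge1$,
\begin{equation}\label{eq:f}
 \f\in C^1(\R;\R^d),\qquad |\f(a)|\le C(1+|a|^r).
\end{equation}
No growth condition is placed on $\f'$. Subtracting a constant, we take
$\f(0)=0$. The noise coefficient satisfies
\begin{equation}\label{eq:sigma}
 \s(0)=0,\qquad |\s(a)-\s(a')|\le L|a-a'|.
\end{equation}

Under these assumptions, with $\f\in C^2$, Chen--Ding--Karlsen
\cite[Theorems 4.1 and 4.2]{CDK} established that \eqref{eq:law}--\eqref{eq:data}
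has a strong stochastic entropy solution, that this solution is $L^1$--stable,
and that its expected total variation does not exceed that of $u_0$. Our aim is
an elementary and self-contained proof of this result, which is restated as
Theorem \ref{thm:main}. The continuous dependence and viscous error estimates of
\cite{CDK} are separate results and are not treated here.

The obstacle to Kruzkov's method \cite{Kr} is well known: once the time variable
is doubled, one of the two stochastic integrals has an anticipating integrand.
Feng--Nualart \cite{FN} introduced the strong entropy condition to control this
term, and proved uniqueness in all dimensions and existence for $d=1$; see also
Biswas--Majee \cite{BM}. The proof in \cite{CDK} derives $BV$ and time continuity
estimates for viscous approximations, extracts a convergent subsequence, and
relies on \cite{FN} for the viscous problem, the strong condition, and stability.

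Other routes are available. Debussche--Vovelle \cite{DV} use a kinetic
formulation on the torus, with generalized solutions, their one-sided time
traces, and a reduction theorem. Bauzet--Vallet--Wittbold \cite{BVW} double time
and space to compare a measure-valued solution with a viscous one, and
Bauzet--Castel--Charrier \cite{BCC} base the theory on a finite volume scheme
instead. Karlsen--Storr{\o}sten \cite{KS} build Malliavin differentiable Kruzkov
constants into the definition of a solution. For porous media equations,
Dareiotis--Gerencs\'er--Gess \cite{DGG} avoid compactness by a Cauchy estimate,
which rests on a version of the strong condition.

Our starting observation is that the entropy inequality says that
$\int\eta(u)\varphi\,dx$ is an It\^o process minus an increasing process. Such a
relation can be multiplied by any nonnegative It\^o process. Superposing these
products, we may replace the Kruzkov constant by an It\^o process \emph{at the
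same time $t$} (Lemma \ref{lem:ito}), and nothing anticipates. It remains to find
approximate solutions that are It\^o processes at each point $x$.

The Lax--Friedrichs scheme, continuous in time, has this property. For $n\ge1$,
let $[a]_n=(-n)\vee(a\wedge n)$, and put
\[
 \lambda_n=1+\max_{|a|\le n}|\f'(a)|,\qquad h=\frac1{n\lambda_n},\qquad
 f_e(a)=\tfrac12\bigl(\lambda_na+e\cdot\f([a]_n)\bigr),
\]
where $e$ runs through the $2d$ vectors $\pm e_1,\dots,\pm e_d$. Then
\begin{equation}\label{eq:split}
 0\le f_e'\le\lambda_n\quad\text{a.e.},\qquad \sum_e e\,f_e(a)=\f([a]_n).
\end{equation}
The approximate solution $u^n$ is defined, for $x\in\R^d$, by
\begin{equation}\label{eq:scheme}
 \begin{gathered}
 du^n=B_n[u^n]\,dt+\s(u^n)\,dW(t),\qquad u^n(0)=u_0,\\
 B_n[w](x)=\frac1h\sum_e\bigl(f_e(w(x-he))-f_e(w(x))\bigr).
 \end{gathered}
\end{equation}
This is an ordinary stochastic differential equation with Lipschitz coefficients.

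Several of our ingredients have clear antecedents. The product rule at equal
times is the mechanism of \cite{DV}, where it is applied to two kinetic
functions; we apply it to the entropy inequality itself, with one factor
continuous. Comparing an arbitrary solution with an approximate one goes back to
Kuznetsov \cite{Ku} and, in the stochastic case, to \cite{BVW}. Freezing a random
argument by a mollifier is a device used in \cite{BVW,DGG}. Cauchy estimates for
approximate solutions appear in \cite[Section 5]{CDK} and \cite{DGG}. The
estimates of Section \ref{sec:scheme} are standard for monotone schemes; see
Crandall--Majda \cite{CM} and, with noise, Kr\"oker--Rohde \cite{KR} and
Koley--Majee--Vallet \cite{KMV}. Our contribution is Lemma \ref{lem:ito}, the
resulting reduction of the theory to Lemma \ref{lem:comp}, and the direct
verification of the strong condition for all $C^2$ entropies.

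We write $\ip\cdot\cdot$ for the pairing over $\R^d$, $\|\cdot\|_p$ for the norm
of $L^p(\R^d)$, and $X|_s^t=X(t)-X(s)$. Adapted random fields are taken to be
progressively measurable, jointly with their parameters. We set $\sgn0=0$ and
approximate the absolute value by
\begin{equation}\label{eq:eta}
 \eta_\rho(z)=\sqrt{z^2+\rho^2},\qquad\text{so that}\quad
 0\le\eta_\rho''(z)\le\frac1\rho,\quad z^2\eta_\rho''(z)\le\rho.
\end{equation}

The plan is as follows. Section \ref{sec:scheme} contains two estimates for the
scheme, and Section \ref{sec:comp} the comparison estimate. In Section
\ref{sec:wp} we deduce existence, stability, and the $BV$ bound, with no use of
the strong condition. That condition is verified in Section \ref{sec:strong}.

\section{Uniform estimates for the difference scheme}\label{sec:scheme}

By \eqref{eq:f} and $\f(0)=0$, we have $|\f(a)|\le C(|a|+|a|^r)$. If $\gamma$ is
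nondecreasing and $a'$ lies between $0$ and $a$, an integration by parts
therefore gives
\begin{equation}\label{eq:fluxbound}
 \Bigl|\int_{a'}^a\gamma(\xi)\f'(\xi)\,d\xi\Bigr|
 \le C\bigl(|\gamma(0)|+|\gamma(a)|\bigr)\bigl(|a|+|a|^r\bigr).
\end{equation}
This is how we avoid any bound on $\f'$.

\begin{lemma}[Discrete entropy inequality]\label{lem:disc}
Let $\gamma$ be nondecreasing and of polynomial growth, and let
$\q(a)=\int_0^a\gamma\f'\,d\xi$. Let $0\le\varphi\in C_c^\infty(\R^d)$, and let
$U$ be the $1$--neighborhood of its support. If $w\in L^p(\R^d)$ for all finite
$p\ge2$, then
\[
 \ip{\gamma(w)B_n[w]}{\varphi}\le\ip{\q(w)}{\nabla\varphi}
 +\frac Cn\|\varphi\|_{C^2}\int_U\bigl(|\gamma(0)|+|\gamma(w)|\bigr)
 \bigl(|w|+|w|^{r+1}\bigr)\,dx,
\]
where $C$ depends only on $d$ and $\f$.
\end{lemma}

\begin{proof}
Set $q_e(a)=\int_0^a\gamma f_e'\,d\xi$. Since $\gamma$ and $f_e$ are
nondecreasing, we have $\gamma(a)(f_e(a')-f_e(a))\le q_e(a')-q_e(a)$ for all
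$a,a'$. Hence
\begin{equation}\label{eq:cell}
 \gamma(w(x))B_n[w](x)\le\frac1h\sum_e\bigl(q_e(w(x-he))-q_e(w(x))\bigr),
\end{equation}
and so
\[
 \ip{\gamma(w)B_n[w]}{\varphi}\le
 \sum_e\Bigl\langle q_e(w),\frac{\varphi(\cdot+he)-\varphi}{h}\Bigr\rangle.
\]
The difference quotient differs from $e\cdot\nabla\varphi$ by at most
$Ch\|\varphi\|_{C^2}\mathbf 1_U$, and
$h|q_e(a)|\le n^{-1}(|\gamma(0)|+|\gamma(a)|)|a|$. By \eqref{eq:split},
$\sum_e e\,q_e(a)=\q([a]_n)$. Finally, $\q([a]_n)=\q(a)$ unless $|a|>n$. In that
case the difference is bounded by \eqref{eq:fluxbound}, and
$|a|+|a|^r\le2|a|^{r+1}/n$.
\end{proof}

\begin{lemma}[Uniform $L^p$--estimates]\label{lem:Lp}
Problem \eqref{eq:scheme} has an adapted solution such that
\begin{equation}\label{eq:Lp}
 E\|u^n(t)\|_p^p\le e^{C_pt}E\|u_0\|_p^p,\qquad t\ge0,\quad p=1,2,\dots,
\end{equation}
with $C_p$ independent of $n$. For a.e.\ $x$, $u^n(\cdot,x)$ is an It\^o process.
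\end{lemma}

\begin{proof}
The maps $B_n$ and $w\mapsto\s(w)$ are Lipschitz on $L^p(\R^d)$ and vanish at
$0$. Let $\Phi(u)(t)=u_0+\int_0^tB_n[u]\,d\tau+\int_0^t\s(u)\,dW$. The
Burkholder--Davis--Gundy inequality, applied for fixed $x$ and then integrated,
yields
\[
 E\|\Phi(u)(t)-\Phi(v)(t)\|_p^p\le C_{n,p,T}\int_0^tE\|u-v\|_p^p\,d\tau,
 \qquad t\le T,\ p\ge2.
\]
Thus the Picard iterates starting from $u_0$ converge to a solution, in
$L^p(\Omega\times\R^d)$ for every $p\ge2$ and locally uniformly in $t$.

Let $\eta(a)=|a|^p$ with $p\ge2$, or let $\eta=\eta_\rho-\rho$ and $p=2$. In both
cases $a^2\eta''(a)\le C_p\eta(a)$, with $C_p$ independent of $\rho$. Since
$|\eta'(a)|\le C_\rho|a|^{p-1}$, each term of \eqref{eq:cell} with $\gamma=\eta'$
and $w=u^n$ is integrable over $\Omega\times\R^d$, and the right-hand side has
integral zero. It\^o's formula for fixed $x$ then gives
\[
 E\int\eta(u^n)\,dx\,\Big|_0^t\le\frac12E\int_0^t\!\!\int\eta''(u^n)\s(u^n)^2\,dx\,d\tau
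 \le\frac{C_pL^2}2\int_0^tE\int\eta(u^n)\,dx\,d\tau.
\]
Gronwall's inequality proves \eqref{eq:Lp} for $p\ge2$. For $p=1$, we use
$\eta=\eta_\rho-\rho\le|\cdot|$ and let $\rho\to0$.
\end{proof}

\section{Comparison estimates}\label{sec:comp}

An \emph{entropy} is a function $\eta\in C^2(\R)$ such that $\eta'$ and $\eta''$
have at most polynomial growth. Its flux is $\q(a)=\int_0^a\eta'\f'\,d\xi$. For
convex $\eta$, the flux has polynomial growth by \eqref{eq:fluxbound}.

\begin{definition}[Stochastic entropy solutions]\label{def:ES}
An adapted process $u$ with $u(0)=u_0$ is a \emph{stochastic entropy solution} of
\eqref{eq:law}--\eqref{eq:data} if
\begin{enumerate}
\item[(i)] $\sup_{t\le T}E\|u(t)\|_p^p<\infty$ for all $T>0$ and $p=1,2,\dots$;
\item[(ii)] for each convex entropy $\eta$, each
$0\le\varphi\in C_c^\infty(\R^d)$, and each $0\le s<t$, almost surely,
\[
 \ip{\eta(u)}{\varphi}\big|_s^t\le\int_s^t\alpha\,d\tau+\int_s^t\kappa\,dW,
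\]
where
\[
 \alpha=\ip{\q(u)}{\nabla\varphi}+\tfrac12\ip{\eta''(u)\s(u)^2}{\varphi},
 \qquad\kappa=\ip{\eta'(u)\s(u)}{\varphi}.
\]
\end{enumerate}
\end{definition}

This is \cite[Definition 4.1]{CDK}, with the initial condition made explicit by
allowing $s=0$. If one asks instead that $u(s)\to u_0$ in
$L^1(\Omega;L^1_{\rm loc})$ as $s\downarrow0$, the case $s=0$ follows by passing
to the limit.

Condition (ii) can be rewritten as
\begin{equation}\label{eq:ZA}
 X(t):=\ip{\eta(u(t))}{\varphi}=Z(t)-A(t),\qquad
 Z(t)=X(0)+\int_0^t\alpha\,d\tau+\int_0^t\kappa\,dW,
\end{equation}
where $A$ is adapted, $A(0)=0$, and $A(s)\le A(t)$ almost surely for each $s<t$.
By (i), the moments of $\alpha,\kappa,Z,A$ of every order are bounded on bounded
time intervals. No path regularity of $A$ will be needed.

We call an It\^o process $dk=b\,d\tau+c\,dW$ on $[s,t]$ \emph{admissible} if
$k(s)\in L^p(\Omega)$ and $b,c\in L^p(\Omega\times(s,t))$ for all $p<\infty$.

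\begin{lemma}[It\^o processes as Kruzkov constants]\label{lem:ito}
Let $u$ be a stochastic entropy solution, and let $k$ be admissible. Let
$K\in C^2(\R^2)$ be convex in its first variable, with derivatives $K_i,K_{ij}$
of polynomial growth, and set $\bQ(a,k)=\int_0^aK_1(\xi,k)\f'(\xi)\,d\xi$. Then,
for $0\le\varphi\in C_c^\infty(\R^d)$,
\begin{equation}\label{eq:ito}
 \begin{split}
 E\ip{K}{\varphi}\big|_s^t\le E\int_s^t\Bigl(&\ip{\bQ}{\nabla\varphi}
 +\ip{K_2b}{\varphi}\\
 &+\tfrac12\ip{K_{11}\s(u)^2+2K_{12}\s(u)c+K_{22}c^2}{\varphi}\Bigr)\,d\tau,
 \end{split}
\end{equation}
where $K$, its derivatives, and $\bQ$ are evaluated at $(u(\tau,x),k(\tau))$.
\end{lemma}

\begin{proof}
Suppose first that $K(a,k)=\eta(a)\beta(k)$, where $\eta$ is a convex entropy and
$0\le\beta\in C_c^\infty(\R)$. Put $Y=\beta(k)\ge0$, so that
$dY=\tilde b\,d\tau+\tilde c\,dW$ with
$\tilde b=\beta'(k)b+\frac12\beta''(k)c^2$ and $\tilde c=\beta'(k)c$. With the
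notation \eqref{eq:ZA}, It\^o's product rule gives
\[
 E[ZY]\big|_s^t=E\int_s^t(\alpha Y+\tilde bZ+\kappa\tilde c)\,d\tau.
\]
Since $A$ increases and $Y\ge0$, we have for any partition $\{t_i\}$ of $[s,t]$
\[
 E[AY]\big|_s^t\ge\sum_iE\bigl[A(t_i)(Y(t_{i+1})-Y(t_i))\bigr]
 =\sum_iE\int_{t_i}^{t_{i+1}}A(t_i)\tilde b\,d\tau.
\]
The last sum differs from $E\int_s^tA\tilde b\,d\tau$ by at most
$E\bigl[A(t)\max_i\int_{t_i}^{t_{i+1}}|\tilde b|\,d\tau\bigr]$, which tends to
zero with the mesh. Subtracting, we obtain
\[
 E[XY]\big|_s^t\le E\int_s^t(\alpha Y+\tilde bX+\kappa\tilde c)\,d\tau,
\]
which is \eqref{eq:ito} for $K=\eta\beta$.

For general $K$, let $\beta_\varepsilon\ge0$ be a mollifier on $\R$. Apply the
first part to $K(a,z)\beta_\varepsilon(k-z)$ for fixed $z$, and integrate in $z$.
Fubini's theorem applies because the integrands vanish for $|z-k|>\varepsilon$
and are bounded by a polynomial in $|u|,|k|,|b|,|c|$. The result is
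\eqref{eq:ito} with $K$ and $\bQ$ mollified in the second variable. Now let
$\varepsilon\to0$, using \eqref{eq:fluxbound} and dominated convergence.
\end{proof}

Given $0\le J\in C_c^\infty(\R^d)$ with $\int J=1$, define
\[
 D_J(v,w)=E\iint|v(x)-w(y)|J(x-y)\,dx\,dy.
\]

\begin{lemma}[Comparison estimate]\label{lem:comp}
Let $v_0$ satisfy \eqref{eq:u0}. Let $v$ be either the solution of the $m$th
scheme \eqref{eq:scheme} with datum $v_0$, or a stochastic entropy solution with
datum $v_0$, in which case we set $m=\infty$. Then
\begin{equation}\label{eq:comp}
 D_J(v(t),u^n(t))\le D_J(v_0,u_0)+C_{J,T}\Bigl(\frac1m+\frac1n\Bigr),
 \qquad t\le T,
\end{equation}
where $C_{J,T}$ is independent of $m$ and $n$.
\end{lemma}

\begin{proof}
Let $\bF(a,k)=\sgn(a-k)(\f(a)-\f(k))$. This function is symmetric, and
$\int_0^a\sgn(\xi-k)\f'(\xi)\,d\xi=\bF(a,k)-\bF(0,k)$. We claim that, for every
admissible $k$ with $dk=b\,d\tau+\s(k)\,dW$,
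\begin{equation}\label{eq:kato}
 \begin{split}
 E\ip{|v-k|}{\varphi}\big|_0^t\le E\int_0^t\Bigl(&\ip{\bF(v,k)}{\nabla\varphi}
 +\ip{\sgn(k-v)\,b}{\varphi}\\
 &+\frac Cm\|\varphi\|_{C^2}\int_U(|v|+|v|^{r+1})\,dx\Bigr)\,d\tau,
 \end{split}
\end{equation}
with $\varphi$ and $U$ as in Lemma \ref{lem:disc}.

If $m=\infty$, apply Lemma \ref{lem:ito} with $K(a,k)=\eta_\rho(a-k)$. By
\eqref{eq:eta}, the second-order term is
\[
 \eta_\rho''(v-k)\bigl(\s(v)-\s(k)\bigr)^2\le L^2\rho.
\]
Letting $\rho\to0$ gives \eqref{eq:kato}, since $\bF(0,k)$ does not depend on
$x$. If $m<\infty$, apply It\^o's formula to $\eta_\rho(v(\cdot,x)-k)$. The
second-order term is the same, so that in the limit
\[
 E\ip{|v-k|}{\varphi}\big|_0^t=E\int_0^t\ip{\sgn(v-k)(B_m[v]-b)}{\varphi}\,d\tau.
\]
Now \eqref{eq:kato} follows from Lemma \ref{lem:disc} with
$\gamma=\sgn(\cdot-k)$.

For a.e.\ $y$, the process $k=u^n(\cdot,y)$ is admissible by \eqref{eq:Lp}, with
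$b=B_n[u^n](y)$. Use \eqref{eq:kato} with this $k$ and $\varphi=J(\cdot-y)$, and
integrate in $y$. All integrals converge absolutely, because $v$, $u^n$, $\f(v)$,
$\f(u^n)$, and $B_n[u^n]$ lie in $L^1(\Omega\times(0,T)\times\R^d)$. The last
term of \eqref{eq:kato} contributes at most $C_{J,T}/m$. At each time, the first
two terms give
\begin{align*}
 I_1&=E\iint\bF(v(x),u^n(y))\cdot\nabla J(x-y)\,dx\,dy,\\
 I_2&=E\iint\sgn(u^n(y)-v(x))\,B_n[u^n](y)\,J(x-y)\,dy\,dx.
\end{align*}
For fixed $x$, apply Lemma \ref{lem:disc} to the inner integral of $I_2$, with
$\gamma=\sgn(\cdot-v(x))$ and the test function $y\mapsto J(x-y)$. The gradient
of this test function is $-\nabla J(x-y)$. Hence $I_2\le-I_1+C_{J,T}/n$ by
\eqref{eq:Lp}, and \eqref{eq:comp} follows.
\end{proof}

\section{Well-posedness in $L^p$ and the $BV$ estimate}\label{sec:wp}

We say that $J\to\delta$ if the support of $J$ shrinks to the origin.
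Translations are continuous in $L^1(\Omega\times\R^d)$, so that for $v,w$ in this
space
\begin{equation}\label{eq:delta}
 D_J(v,w)\to E\|v-w\|_1\qquad\text{as }J\to\delta.
\end{equation}

\begin{theorem}[Existence and stability]\label{thm:wp}
Assume \eqref{eq:u0}--\eqref{eq:sigma}. Then \eqref{eq:law}--\eqref{eq:data} has
a stochastic entropy solution $u\in C([0,\infty);L^2(\Omega\times\R^d))$. Any two
stochastic entropy solutions $u,v$, with data $u_0,v_0$, satisfy
\begin{equation}\label{eq:contr}
 E\|u(t)-v(t)\|_1\le E\|u_0-v_0\|_1\qquad\text{for every }t\ge0.
\end{equation}
\end{theorem}

\begin{proof}
The triangle inequality and Lemma \ref{lem:comp} give, for $t\le T$,
\begin{align*}
 E\|u^m(t)-u^n(t)\|_1&\le D_J(u^m(t),u^n(t))+D_J(u^n(t),u^n(t))\\
 &\le2D_J(u_0,u_0)+3C_{J,T}\Bigl(\frac1m+\frac1n\Bigr).
\end{align*}
Letting $m,n\to\infty$ and then $J\to\delta$, we see that $\{u^n(t)\}$ is Cauchy
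in $L^1(\Omega\times\R^d)$, locally uniformly in $t$. Choose a subsequence with
$\sup_{t\le j}E\|u^{n_{j+1}}(t)-u^{n_j}(t)\|_1\le2^{-j}$. Let $u$ be its
pointwise limit where that exists, and $0$ elsewhere. Then $u$ is progressively
measurable, $u(0)=u_0$, and $u^n(t)\to u(t)$ in $L^1(\Omega\times\R^d)$ for every
$t$. By Fatou's lemma, $u$ satisfies \eqref{eq:Lp}. By interpolation, the
convergence holds in every $L^p(\Omega\times\R^d)$ with $p<\infty$, locally
uniformly in $t$. In particular, $u$ inherits continuity in
$L^2(\Omega\times\R^d)$ from $u^n$.

Apply It\^o's formula to $\eta(u^n(\cdot,x))$, integrate against $\varphi$, and
use Lemma \ref{lem:disc} with $\gamma=\eta'$. This shows that $u^n$ satisfies the
inequality in Definition \ref{def:ES}(ii), up to an error that is $O(1/n)$ in
$L^1(\Omega)$. The functions $\eta$, $\q$, $\eta''\s^2$, and $\eta'\s$ are
continuous and of polynomial growth. Hence every term converges in $L^2(\Omega)$,
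the stochastic integral by the It\^o isometry. Thus $u$ is a stochastic entropy
solution.

Now let $v$ be any stochastic entropy solution with datum $v_0$. In
\eqref{eq:comp} with $m=\infty$, let $n\to\infty$ and then $J\to\delta$. This
gives \eqref{eq:contr} for the solution $u$ just constructed. The case $v_0=u_0$
shows that $u$ is the only solution with datum $u_0$, so \eqref{eq:contr} holds
for every pair.
\end{proof}

\begin{theorem}[Spatial $BV$ estimate]\label{thm:BV}
If, in addition, $E|u_0|_{BV(\R^d)}<\infty$, then
\begin{equation}\label{eq:BV}
 E|u(t)|_{BV(\R^d)}\le E|u_0|_{BV(\R^d)}\qquad\text{for every }t\ge0.
\end{equation}
\end{theorem}

\begin{proof}
For $w\in L^1(\R^d)$ and a unit vector $e$, the total variation of
$\partial_ew$ is
\[
 |\partial_ew|(\R^d)=\lim_{\ell\downarrow0}\frac{\|w(\cdot+\ell e)-w\|_1}{\ell}
 =\sup_{\ell>0}\frac{\|w(\cdot+\ell e)-w\|_1}{\ell}.
\]
Translates of $u$ are stochastic entropy solutions. Hence \eqref{eq:contr} and
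Fatou's lemma give $E|\partial_eu(t)|(\R^d)\le E|\partial_eu_0|(\R^d)$. Integrate
over $e\in S^{d-1}$, and use
$\int_{S^{d-1}}|\partial_ew|(\R^d)\,de=c_d|w|_{BV(\R^d)}$.
\end{proof}

\section{Strong stochastic entropy solutions}\label{sec:strong}

It remains to check the additional condition of Feng--Nualart, which we take in
the form of \cite[Definition 4.2]{CDK}.

\begin{definition}[Strong stochastic entropy solutions]\label{def:strong}
A stochastic entropy solution $u$ is \emph{strong} if the following holds. Let
$\tilde u$ be an adapted process satisfying Definition \ref{def:ES}(i), let $S$
be an entropy, let $\varphi\in C_c^\infty(\R^d\times\R^d)$, and set
\[
 \overline S(\tau;\xi,y)=\int S'(\tilde u(\tau,x)-\xi)\,\s(\tilde u(\tau,x))\,
 \varphi(x,y)\,dx.
\]
Then there is a deterministic function $\Delta(s,t)$, $0\le s\le t$, such that
\begin{equation}\label{eq:strong}
 \begin{split}
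 &E\int\Bigl[\int_s^t\overline S(\tau;\xi,y)\,dW(\tau)\Bigr]_{\xi=u(t,y)}dy\\
 &\qquad\le E\int_s^t\!\!\int\partial_\xi\overline S(\tau;u(\tau,y),y)\,
 \s(u(\tau,y))\,dy\,d\tau+\Delta(s,t),
 \end{split}
\end{equation}
and, for each $T>0$, $\sum_i\Delta(t_i,t_{i+1})\to0$ along a sequence of
partitions of $[0,T]$ whose mesh tends to zero.
\end{definition}

\begin{remark}
The stochastic integral is taken in a version that is continuous in $\xi$. In
\cite{CDK}, the argument of $\partial_\xi\overline S$ is printed as
$\tilde u(\tau,y)$. This is a misprint for $u(\tau,y)$, the value that produces
the cross term needed in the doubling of variables; compare
\cite[Definition 2.3]{BM} and \cite[Section 3.2]{DGG}.
\end{remark}

When the integrand is a product of a process and a smooth function of $\xi$,
the condition is immediate from \eqref{eq:ZA}. To pass to general integrands by
density, we need a bound that is uniform in the partition. This is the purpose of
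the next lemma.

Fix a stochastic entropy solution $u$, a time $T>0$, an integer $p\ge1$, and
$0\le\theta\in C_c^\infty(\R^d)$. The constants below are independent of the
partition, and depend on $\theta$ only through bounds for its support and its
$C^1$--norm. For $0\le s\le t\le T$, put
\begin{gather*}
 w_s(t,y)=u(s,y)+\s(u(s,y))\bigl(W(t)-W(s)\bigr),\\
 \Lambda_{s,t}(\xi)=\ip{\mathbf 1_{u(t)>\xi}-\mathbf 1_{w_s(t)>\xi}}{\theta}.
\end{gather*}

\begin{lemma}\label{lem:square}
For every partition $\{t_i\}$ of $[0,T]$,
\[
 \sum_iE\int_\R\Lambda_{t_i,t_{i+1}}(\xi)^2(1+|\xi|)^{2p+2}\,d\xi\le C.
\]
\end{lemma}

\begin{proof}
It is enough to treat $\xi>0$, since $-u$ is a stochastic entropy solution for
the coefficients $-\f(-\cdot)$ and $-\s(-\cdot)$. Let $H(\xi)=(1+\xi)_+^{2p+3}$,
which is $C^2$, convex, and nondecreasing, and define
\[
 \Gamma(v,w)=E\iint H(v(x)\vee w(y))\,\theta(x)\theta(y)\,dx\,dy.
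\]
Fix $s<t$, and write $w=w_s$. Inserting
\[
 H(a\vee k)=\int\bigl(\mathbf 1_{a>\xi}+\mathbf 1_{k>\xi}
 -\mathbf 1_{a>\xi}\mathbf 1_{k>\xi}\bigr)H'(\xi)\,d\xi
\]
yields a weighted form of the classical energy distance identity
(cf.\ \cite{SR}):
\begin{equation}\label{eq:energy}
 E\int\Lambda_{s,t}^2H'\,d\xi
 =2\Gamma(u(t),w(t))-\Gamma(u(t),u(t))-\Gamma(w(t),w(t)).
\end{equation}
We claim that
\begin{equation}\label{eq:two}
 \begin{aligned}
 \Gamma(w(t),w(t))&\ge\Gamma(u(s),u(s)),\\
 \Gamma(u(t),w(t))&\le\Gamma(u(s),u(s))+C(t-s).
 \end{aligned}
\end{equation}
The first inequality is Jensen's, because $H(a\vee k)$ is jointly convex and
$E[w(t,y)\,|\,\F_s]=u(s,y)$.

For the second, apply Lemma \ref{lem:ito} with $\varphi=\theta$ and
$k=w(\cdot,y)$, so that $b=0$ and $c=\s(u(s,y))$, and with
\[
 K(a,k)=H(\mu),\qquad\mu=\tfrac12\bigl(a+k+\eta_\rho(a-k)\bigr),\qquad\rho=t-s.
\]
This $K$ is convex in $a$. Both $\rho^{-1}|K-H(a\vee k)|$ and, by
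\eqref{eq:fluxbound}, $|\bQ|$ are bounded by a polynomial in $|a|,|k|$ that does
not depend on $\rho\le T$. The second-order term in \eqref{eq:ito} is
\[
 H''(\mu)\bigl(\mu_1\s(u)+\mu_2c\bigr)^2
 +\tfrac12H'(\mu)\,\eta_\rho''(u-k)\bigl(\s(u)-c\bigr)^2,
\]
where the partial derivatives $\mu_1,\mu_2$ lie in $[0,1]$. Since
$|\s(u)-c|\le L|u-k|+L|c|\,|W(\tau)-W(s)|$, \eqref{eq:eta} gives
\[
 \eta_\rho''(u-k)\bigl(\s(u)-c\bigr)^2
 \le2L^2\Bigl(\rho+c^2\,\frac{|W(\tau)-W(s)|^2}{\rho}\Bigr).
\]
The last quotient has moments of all orders bounded independently of $\rho$,
because $\tau-s\le\rho$. Multiply \eqref{eq:ito} by $\theta(y)$ and integrate in
$y$. By H\"older's inequality and Definition \ref{def:ES}(i), the right-hand side
is at most $C(t-s)$, and so is the cost of replacing $K$ by $H(a\vee k)$ on the
left. This proves \eqref{eq:two}.

From \eqref{eq:energy} and \eqref{eq:two},
\[
 E\int\Lambda_{s,t}^2H'\,d\xi\le\Gamma(u(s),u(s))-\Gamma(u(t),u(t))+C(t-s).
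\]
The sum over a partition telescopes, and is at most $\Gamma(u_0,u_0)+CT$.
\end{proof}

\begin{theorem}[Strong entropy condition]\label{thm:strong}
Under \eqref{eq:u0}--\eqref{eq:sigma}, every stochastic entropy solution is
strong. Any sequence of partitions with vanishing mesh may be used in Definition
\ref{def:strong}.
\end{theorem}

\begin{proof}
Let $\mathcal B$ be the closure of $C_c^\infty(\R)$ in the norm
$\sup_\xi(1+|\xi|)^{-p}(|\eta(\xi)|+|\eta'(\xi)|)$. Let $\mathcal G$ be the space
of progressively measurable $\mathcal B$--valued processes $G=G(\tau,\xi)$ with
$\|G\|_{0,T}<\infty$, where
$\|G\|_{s,t}^2=E\int_s^t\|G(\tau)\|_{\mathcal B}^2\,d\tau$. Call $G$
\emph{elementary} if it is a finite sum of terms $g(\tau)\eta(\xi)$, with $g$ a
bounded adapted step process and $\eta\in C_c^\infty(\R)$. Elementary processes
are dense in $\mathcal G$.

For $G\in\mathcal G$ and $s<t$, put
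\[
 M(\xi)=\int_s^t\partial_\xi G(\tau,\xi)\,dW,\qquad
 N(\xi)=\int_s^tG(\tau,0)\,dW+\int_0^\xi M(z)\,dz.
\]
By the stochastic Fubini theorem, $N$ is a continuous version of
$\int_s^tG(\tau,\xi)\,dW$. The It\^o isometry and the Cauchy--Schwarz inequality
give
\begin{equation}\label{eq:MN}
 E\int\frac{M(\xi)^2}{(1+|\xi|)^{2p+2}}\,d\xi
 +E\sup_\xi\frac{N(\xi)^2}{(1+|\xi|)^{2p+4}}\le C\|G\|_{s,t}^2.
\end{equation}
For a partition $\pi=\{t_i\}$ of $[0,T]$, define
\begin{gather*}
 R_G(s,t)=E\ip{N(u(t))}{\theta}
 -E\int_s^t\ip{\partial_\xi G(\tau,u(\tau))\s(u(\tau))}{\theta}\,d\tau,\\
 V_\pi(G)=\sum_i|R_G(t_i,t_{i+1})|.
\end{gather*}
By \eqref{eq:MN}, each $V_\pi$ is a continuous seminorm on $\mathcal G$.

\smallskip
\emph{Step 1: If $G$ is elementary, then $V_\pi(G)\to0$ with the mesh.}
We may assume that $G=g(\tau)\eta(\xi)$. As $\eta$ is a difference of two convex
entropies, \eqref{eq:ZA} holds with $\varphi=\theta$ and $A=A_1-A_2$, where $A_1$
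and $A_2$ increase. Let $Y_{s,t}=\int_s^tg\,dW$. Then $E[Y_{s,t}X(s)]=0$ and
$E[Y_{s,t}\int_s^t\kappa\,dW]=E\int_s^tg\kappa\,d\tau$, so that
\[
 R_G(s,t)=E[Y_{s,t}X(t)]-E\int_s^tg\kappa\,d\tau
 =E\Bigl[Y_{s,t}\Bigl(\int_s^t\alpha\,d\tau-A\big|_s^t\Bigr)\Bigr].
\]
Therefore
\[
 V_\pi(G)\le E\Bigl[\max_i|Y_{t_i,t_{i+1}}|
 \Bigl(\int_0^T|\alpha|\,d\tau+A_1(T)+A_2(T)\Bigr)\Bigr].
\]
This tends to zero by path continuity of $Y_{0,\cdot}$, Doob's inequality, and
dominated convergence.

\smallskip
\emph{Step 2: If $G$ is elementary, then $V_\pi(G)\le C\|G\|_{0,T}$ for all
$\pi$.} Here $N$ is a finite sum of terms
$g\,\eta(\xi)(W(\tau_2)-W(\tau_1))$, with $s\le\tau_1<\tau_2\le t$ and $g$
bounded and $\F_{\tau_1}$--measurable. Gaussian integration by parts in each of
these increments gives
\[
 E\ip{N(w_s(t))}{\theta}
 =E\int_s^t\ip{\partial_\xi G(\tau,w_s(t))\s(u(s))}{\theta}\,d\tau.
\]
This expression and the second term of $R_G(s,t)$ are both bounded in absolute
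value by $C\sqrt{t-s}\,\|G\|_{s,t}$. Moreover,
\[
 \ip{N(u(t))-N(w_s(t))}{\theta}=\int M(\xi)\Lambda_{s,t}(\xi)\,d\xi.
\]
Hence, by \eqref{eq:MN},
\[
 |R_G(s,t)|\le C\|G\|_{s,t}
 \Bigl(t-s+E\int\Lambda_{s,t}^2(1+|\xi|)^{2p+2}\,d\xi\Bigr)^{1/2}.
\]
Sum over $\pi$, and use the Cauchy--Schwarz inequality and Lemma
\ref{lem:square}.

\smallskip
\emph{Step 3: Conclusion.} By density, the bound of Step 2 holds for all
$G\in\mathcal G$, and then so does the convergence in Step 1.

Let $\tilde u,S,\varphi$ be as in Definition \ref{def:strong}, and choose $p$
with $|S'(\xi)|+|S''(\xi)|\le C(1+|\xi|)^{p-1}$. We can write
\[
 \varphi(x,y)=\sum_j\varphi_j(x)\theta_j(y),\qquad
 \sum_j\|\varphi_j\|_\infty<\infty,\qquad\theta_j\ge0,\quad\|\theta_j\|_{C^1}\le1,
\]
where all factors are smooth and supported in one cube. Indeed, expand $\varphi$
in a real Fourier series in $y$ on a large cube, and multiply by a cutoff
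$\zeta(y)\ge0$ with $\zeta\varphi=\varphi$. Write each trigonometric factor
$\zeta\psi$ as $\zeta(1+\psi)-\zeta$, and normalize. The coefficients decay
faster than any power, which gives the summability.

Accordingly, $\overline S=\sum_jG_j(\tau,\xi)\theta_j(y)$, where
\[
 G_j(\tau,\xi)=\ip{S'(\tilde u(\tau)-\xi)\s(\tilde u(\tau))}{\varphi_j},
 \qquad G_j\in\mathcal G,\quad\|G_j\|_{0,T}\le C\|\varphi_j\|_\infty.
\]
Let $R_j$ be the quantity $R_{G_j}$ formed with $\theta=\theta_j$. By
\eqref{eq:MN}, the series may be integrated term by term, so \eqref{eq:strong}
holds with $\Delta(s,t)=\sum_j|R_j(s,t)|$. For each $j$, the sum
$\sum_i|R_j(t_i,t_{i+1})|$ is at most $C\|\varphi_j\|_\infty$ and tends to zero
with the mesh. Dominated convergence in $j$ completes the proof.
\end{proof}

Theorems \ref{thm:wp}, \ref{thm:BV}, and \ref{thm:strong} together give the
result of \cite{CDK}.

\begin{theorem}[Well-posedness in $L^p$ and in $L^p\cap BV$]\label{thm:main}
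Assume \eqref{eq:u0}--\eqref{eq:sigma}.
\begin{enumerate}
\item[(i)] Existence: Problem \eqref{eq:law}--\eqref{eq:data} has a strong
stochastic entropy solution $u$, with $\sup_{t\le T}E\|u(t)\|_p^p<\infty$ for all
$T>0$ and $p=1,2,\dots$.
\item[(ii)] Stability: If $v$ is any stochastic entropy solution with datum
$v_0$, then $E\|u(t)-v(t)\|_1\le E\|u_0-v_0\|_1$ for every $t\ge0$.
\item[(iii)] Regularity: If $E|u_0|_{BV(\R^d)}<\infty$, then
$E|u(t)|_{BV(\R^d)}\le E|u_0|_{BV(\R^d)}$ for every $t\ge0$.
\end{enumerate}
\end{theorem}

\end{document}
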